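\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\q}{\mathbf{Q}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\epsilon}
\newcommand{\negl}{\mathrm{negl}}

\title{The Quasi-Polynomial Complexity of Properly Learning\\ Sums of Independent Integer Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give nearly matching upper and conditional lower bounds on the time needed to properly learn sums of independent integer random variables. A $k$-SIIRV of order $n$ is the distribution of a sum of $n$ independent random variables with values in $\{0,\dots,k-1\}$. For fixed $k$, these distributions can be learned non-properly to total variation distance $\eps$ in time $\widetilde O(1/\eps^2)$. For $k\ge3$, the known proper learners search a cover of size $(1/\eps)^{\Theta(\log(1/\eps))}$. Diakonikolas, Kane and Stewart avoided this search for $k=2$, reaching time $(1/\eps)^{O(\log\log(1/\eps))}$, and asked for faster algorithms for larger $k$.

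We show that the search is essentially unavoidable. For every sufficiently large constant $k$, a $\poly(n/\eps)$-time proper learner would decide 3-SAT on $N$ clauses in randomized time $2^{O(\sqrt N\log^2N)}$. More generally, no proper learner runs in time $\poly(n)(1/\eps)^{O(\log^{1-c}(1/\eps))}$ with $c>0$, unless 3-SAT has a randomized $2^{N^{1-\Omega(1)}}$-time algorithm. This holds for noiseless data, any number of samples, and hypotheses of any order. Conversely, for every fixed $k$ we give a proper learner with $\widetilde O(1/\eps^2)$ samples and running time $\poly(n)(1/\eps)^{O(\log(1/\eps)/\log\log(1/\eps))}$.

The lower bound comes from an unconditional structural theorem, which shows that accuracy $\eps$ can pin down $\widetilde\Omega(\log^2(1/\eps))$ distinct summands. For $k=2$, it is known that $O(\log(1/\eps))$ distinct summands always suffice.
\end{abstract}

\section{Introduction}

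Sums of independent bounded random variables are among the most basic objects of probability theory. A \emph{$k$-SIIRV} is such a sum in which every summand takes values in $\{0,\dots,k-1\}$. The case $k=2$ gives the Poisson binomial distributions (PBDs). As a statistical problem, learning these distributions is well understood~\cite{DDS12,DDOST13,DKSb}. For fixed $k$, one can find a hypothesis within total variation distance $\eps$ using $\widetilde O(1/\eps^2)$ samples and time, however many summands there are.

That hypothesis is a list of Fourier coefficients. We study the problem of finding a hypothesis that is itself a $k$-SIIRV. It can be solved by trying every element of an $\eps$-cover of the family, but the smallest cover has size $n\cdot(1/\eps)^{\Theta(k\log(1/\eps))}$~\cite{DKSb}. Is there a substantially faster way?

\medskip
\noindent{\bf Distribution Learning.}
A learner for a family $\mathcal C$ receives $\eps>0$ and independent samples from an unknown $\p\in\mathcal C$. With probability at least $9/10$ it must output a distribution within total variation distance $\eps$ of $\p$. It is \emph{proper} if the output is a member of $\mathcal C$, described by its parameters. For SIIRVs this means a list of summand distributions with rational probabilities, together with their multiplicities in binary.

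\medskip
\noindent{\bf Discussion.}
For PBDs, Diakonikolas, Kane and Stewart~\cite{DKSa} showed that the size of the cover is not an obstacle. They proved that every PBD is $\eps$-close to one with $O(\log(1/\eps))$ distinct summands, and found these summands by solving small polynomial systems. The resulting learner runs in time $(1/\eps)^{O(\log\log(1/\eps))}$. They posed the problem of obtaining faster proper learners for SIIRVs, and expected a generalization of their techniques to make progress on it. Their wider aim was to understand the computational price of properness in distribution learning.

We show that for SIIRVs the price is quasi-polynomial, even when $k$ is a constant. Thus a classical univariate family, learnable in nearly linear time, admits no proper learner much faster than exhaustive search, unless satisfiability is far easier than is currently known.

\subsection{Preliminaries.}
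We write $\Sc_{n,k}$ for the set of $k$-SIIRVs of order $n$, that is, with $n$ summands. Throughout, $k$ is fixed, $K=k-1$, and implied constants may depend on $k$. We identify a distribution $\p$ with its generating polynomial $\sum_j\p(j)z^j$, so that adding independent variables corresponds to multiplying polynomials. For a polynomial $f$, let $[z^j]f$ be its $j$th coefficient and $\|f\|=\sum_j|[z^j]f|$. Then $\dtv(\p,\q)=\frac12\|\p-\q\|$. An expression $f=O(x)$ means $\|f\|=O(x)$.

\smallskip
\noindent{\bf Parameters and Power Sums.}
A polynomial $f$ is \emph{nonnegative} if its coefficients are, and \emph{normalized} if $f(0)=1$. A normalized polynomial factors as $\prod_l(1+x_lz)$. We call the $x_l\in\C$ its \emph{parameters}, and pad them with zeros when convenient. The power sums $p_j(f)=\sum_lx_l^j$ satisfy $\log f=\sum_{j\ge1}(-1)^{j-1}p_j(f)z^j/j$. Since the norm is submultiplicative, the series for the logarithm gives, for normalized $f$ and $g$,
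\begin{equation}\label{eq:log}
|p_j(f)-p_j(g)|\le 2j\|f-g\|\qquad\text{if }\|f-1\|,\|g-1\|\le1/2 .
\end{equation}

\noindent{\bf Complexity Assumption.}
Our reductions are unconditional. To read them as lower bounds we use the following assumption.
\begin{quote}
{\bf (H)} For no constant $c>0$ can 3-SAT on $N$ clauses be decided by a bounded-error randomized algorithm in time $2^{O(N^{1-c})}$.
\end{quote}
This is weaker than the randomized Exponential Time Hypothesis. We do not assume the latter, in view of the recently announced $2^{o(N)}$-time algorithms~\cite{Ope26,Ant26}; see also~\cite{MIT26}. To our knowledge, no known algorithm contradicts (H).

\subsection{Our Results and Comparison to Prior Work.}
Our main result is the following.

\begin{theorem}[Hardness of Proper Learning]\label{thm:hard}
There is an absolute constant $k_0$ such that the following holds for every fixed $k\ge k_0$. Suppose that an algorithm learns $\Sc_{n,k}$ in time $\poly(n)\cdot T(\eps)$ and outputs a $k$-SIIRV, of any order. Then 3-SAT on $N$ clauses can be decided in randomized time $\poly(N,T(\eps))$, where $\eps=2^{-\Theta(\sqrt N\log^2N)}$. In particular:
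\begin{enumerate}
\item[(i)] If $T(\eps)=\poly(1/\eps)$, then 3-SAT can be decided in randomized time $2^{O(\sqrt N\log^2N)}$.
\item[(ii)] Under (H), $T(\eps)=(1/\eps)^{O(\log^{1-c}(1/\eps))}$ is impossible for every constant $c>0$.
\end{enumerate}
\end{theorem}

We are not aware of any earlier super-polynomial lower bound for a constant $k$. The theorem puts no restriction on the number of samples, and the hard distributions are exactly $k$-SIIRVs.

For $k\ge3$, the best previous running time was $\poly(n)(1/\eps)^{O(\log(1/\eps))}$, obtained from the cover of~\cite{DKSb}; see also~\cite{CDS17}. Under (H), Theorem~\ref{thm:hard} shows that the power of $\log(1/\eps)$ in this exponent is optimal. The exponent can nevertheless be lowered, to below what any enumeration of a cover achieves.

\begin{theorem}[Proper Learning of SIIRVs]\label{thm:alg}
For every fixed $k$, there is a proper learner for $\Sc_{n,k}$ that uses $O(\log^2(1/\eps)/\eps^2)$ samples and runs in time $\poly(n)\cdot(1/\eps)^{O(\log(1/\eps)/\log\log(1/\eps))}$.
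\end{theorem}

We also determine, without any assumption, what becomes of the structural theorem of~\cite{DKSa} for larger $k$. The bound $O(\log(1/\eps))$ is replaced by $\widetilde\Theta(\log^2(1/\eps))$ when $n\le\poly(1/\eps)$.

\begin{theorem}[Number of Distinct Summands]\label{thm:distinct}
Fix $k$, let $\eps$ be sufficiently small, and put $L=\ln(1/\eps)$.
\begin{enumerate}
\item[(i)] Every $\p\in\Sc_{n,k}$ is $\eps$-close to an element of $\Sc_{n,k}$ with $O(L^2/\log L+\log n)$ distinct summands.
\item[(ii)] If $k\ge k_0$, there are $n=\Theta(L^2/\log^3L)$ and $\p\in\Sc_{n,k}$ such that every $k$-SIIRV that is $\eps$-close to $\p$ has at least $n$ distinct summands.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.}
The same reduction applies to testing whether a distribution lies in $\Sc_{n,k}$ or is $\eps$-far from it. So under (H), the dependence on $\eps$ in the running time of the tester of~\cite{CDS17} is also nearly optimal. We have chosen short proofs over a small value of $k_0$, which as written is of order $10^{13}$.

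\subsection{Techniques.}
Let $L=\ln(1/\eps)$. At accuracy $\eps$, a SIIRV of small order is described by about $L$ numbers, each with about $L$ bits. A reduction that stores one Boolean variable in each number cannot rule out time $2^{O(L)}$, so we must use nearly all of the bits. This calls for about $L^2$ summands. But summands vary continuously, and one would expect $L^2$ real unknowns to fit $L$ equations easily. A further difficulty is that the reduction must produce samples without knowing a satisfying assignment.

We deal with the last point by writing down all the parameters of the generating polynomial. What is hidden is how to group them into nonnegative factors of degree at most $K$. Three ideas show that even an approximate factorization reveals a valid grouping.

First, nonnegativity can express any fixed number of linear inequalities. We design a polynomial $G$ such that a product $Gr$ is nonnegative when $r$ lies in a prescribed polytope, and only then. We multiply the target by $G^n$. A long run of zero coefficients in $G$ forces every approximate factorization to place one copy of $G$ in each of $n$ factors.

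Second, a multiset of at most $R$ \emph{integers} in $[0,R]$ is determined by its first $O(\sqrt{R\log R})$ power sums. This is known from work on polynomials with bounded coefficients and on sequence reconstruction~\cite{BEK99,KR97}. One finds the smallest element with a Chebyshev-type polynomial, removes it, and repeats. This square root is the source of our quadratic gain. For real numbers the statement is false, because the errors grow at each repetition.

Third, we make the real parameters chosen by the learner behave like integers. Each parameter that carries information is accompanied by auxiliary parameters that encode digits in base $\sqrt R$. An auxiliary parameter has only $O(\sqrt R)$ legal values, so $O(\sqrt R)$ power sums force it to take one of them. The polytope makes the information parameters algebraic functions of the auxiliary ones. By Liouville's inequality, an information parameter that is polynomially close to a legal value is then exponentially close to it. This resets the error after each repetition.

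For the algorithm, we set aside $O(L^{3/2})$ summands and find them by solving a polynomial system, as in~\cite{DKSa}. The logarithmic Fourier series of the other summands converges so fast that $O(L/\log L)$ terms suffice, and we enumerate these by dynamic programming.

\subsection{Related Work.}
Covers based on moment matching were introduced for PBDs by Daskalakis and Papadimitriou~\cite{DP15}. The Fourier approach, including truncated logarithms and dynamic programming over their coefficients, is developed in~\cite{DKSb,DKSc}. Our algorithm combines these tools with those of~\cite{DKSa}.

Daskalakis, Diakonikolas and Servedio~\cite{DDS11} showed that properly learning the image of a product distribution under a certain quadratic polynomial is NP-hard. Bausch and Cubitt~\cite{BC16} showed that deciding whether a distribution is a nontrivial independent sum is NP-hard. Neither result concerns sums of variables with constant support.

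The cover bound is also a barrier to computing equilibria of anonymous games. There, Liu~\cite{Liu26} and Cheng~\cite{Che26} recently proved conditional quasi-polynomial lower bounds. Their reductions lower the degree by interpolating in several dimensions, and use the players' incentives to keep the summands in place. We have one dimension, and the summands are constrained only through their sum.

\subsection{Organization.}
Section~\ref{sec:struct} proves the structural theorem. Section~\ref{sec:lower} deduces the lower bounds, and Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:concl} lists open problems. Three auxiliary lemmas are proved in the appendix.

\section{Main Structural Result}\label{sec:struct}

We encode the following problem, which we call \emph{Table Assembly}. Fix $m=16$ and $M=19$. An instance of size $R$ consists of
\begin{itemize}
\item multisets $\Lc_1,\dots,\Lc_m$, each of $n$ integers in $[0,R]$, where $1\le n\le R$;
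\item a matrix $\Gamma\in\Z^{M\times m}$ and a vector $\gamma\in\Z^M$, with entries of absolute value at most $R$.
\end{itemize}
A \emph{solution} is an $n\times m$ table whose $l$th column is an ordering of $\Lc_l$ and in which every row $w$ satisfies $\Gamma w\le\gamma$. Put $d=\lceil\sqrt{R\ln R}\,\rceil$.

\begin{theorem}\label{thm:struct}
There is an absolute constant $k_0$ such that for every $k\ge k_0$ there are integers $C,R_0$ with the following property. From an instance of size $R\ge R_0$ one can compute, in time $\poly(R)$, a rational polynomial $\p$ of degree at most $nK$ whose coefficients sum to $1$, such that:
\begin{enumerate}
\item[(i)] If the instance has a solution, then $\p\in\Sc_{n,k}$.
\item[(ii)] If $\q$ is a $k$-SIIRV of any order with $\|\p-\q\|\le R^{-Cd}$, then the instance has a solution. Moreover, it has one in which the number of distinct rows is at most the number of distinct summands of $\q$.
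\end{enumerate}
\end{theorem}

We use the constants
\[
b=m+12m^4,\qquad S=2m+2b+M,\qquad \Delta=S(2b+3)-1,\qquad k_0=5\Delta+2,
\]
the scales $\eta=R^{-6}$ and $\lambda=R^{-11}$, and the polynomial $r_*=\prod_{l=1}^b(1+lz)$. We always take $R$ sufficiently large. A \emph{form} is a linear function of the $b+1$ coefficients of a polynomial of degree at most $b$, with rational weights in $[-1,1]$. A \emph{factor} is a normalized nonnegative polynomial of degree at most $K$.

If (ii) failed for all $C$ and $R_0$, there would be a sequence of counterexamples with $R\to\infty$ and $\|\p-\q\|\le R^{-\omega(d)}$. We therefore argue along a sequence with $R\to\infty$. A quantity is \emph{negligible}, written $\negl$, if its absolute value is at most $R^{-\omega(d)}$, uniformly in any indices on which it depends. Negligible quantities remain so after taking square roots or multiplying by $R^{O(d)}$.

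For normalized $f,g$ we write $f\approx g$ if $\max_{j\le cd}|p_j(f)-p_j(g)|$ is negligible for every constant $c$. This relation is preserved by cancelling a common divisor, and by substituting $tz$ for $z$ when $|t|\le R^{O(1)}$.

The theorem follows from two lemmas. The first turns linear inequalities into nonnegativity.

\begin{lemma}\label{lem:polytope}
Given forms $\ell_1,\dots,\ell_S$, one can compute in polynomial time a normalized polynomial $G$ of degree $K-b$, with $\|G\|=O(1)$, such that:
\begin{enumerate}
\item[(i)] If $r$ is normalized of degree at most $b$, $\|r-r_*\|\le1/2$, and $\ell_s(r)\ge0$ for all $s$, then $G(z)r(\lambda z)$ is a factor.
\item[(ii)] Let $F$ be normalized with $nb$ parameters, all $O(1)$. Let $q_1,\dots,q_{n'}$ be factors with $\prod_iq_i\approx G(z)^nF(\lambda z)$. Then $n'\ge n$ and, after reordering, the polynomials
\[
r_i=q_i(z/\lambda)\bmod z^{b+1}\quad(i\le n),\qquad J=\prod_{i>n}q_i(z/\lambda)
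\]
satisfy $J\prod_{i\le n}r_i\approx F$ and $\ell_s(r_i)\ge-\negl$ for all $i,s$.
\end{enumerate}
\end{lemma}

The second turns Table Assembly into factorization subject to linear inequalities.

\begin{lemma}\label{lem:decode}
From an instance one can compute in time $\poly(R)$ forms $\ell_1,\dots,\ell_S$ and a normalized $F$ with $nb$ parameters, all $O(1)$, such that:
\begin{enumerate}
\item[(i)] If the instance has a solution, then $F=r_1\cdots r_n$, where each $r_i$ satisfies the hypotheses of Lemma~\ref{lem:polytope}(i).
\item[(ii)] Let $r_1,\dots,r_n$ be real normalized polynomials of degree at most $b$ with $\ell_s(r_i)\ge-\negl$ for all $i,s$. If $J\prod_ir_i\approx F$ for some product $J$ of factors, then the instance has a solution whose $i$th row is a function of $r_i$.
\end{enumerate}
\end{lemma}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:struct}}]
Take $F$ and the forms from Lemma~\ref{lem:decode}, and $G$ from Lemma~\ref{lem:polytope}. Set
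\[
\Phi(z)=G(z)^nF(\lambda z),\qquad \p=\Phi(z/R^2)/\Phi(1/R^2).
\]
Since $\Phi$ has $nK$ bounded parameters, $\Phi(z/R^2)=1+O(1/R)$. If there is a solution, then $\Phi$ is a product of $n$ factors, which proves (i).

Now suppose that $\|\p-\q\|$ is negligible. Then $\q$ has mass $1-O(1/R)$ at $0$, so every summand has positive mass at $0$. Normalize the generating polynomial of the $i$th summand and substitute $R^2z$ for $z$, obtaining a factor $q_i$. By~\eqref{eq:log} and rescaling, $\prod_iq_i\approx\Phi$. Parts (ii) of the two lemmas give a solution in which equal summands yield equal rows.
\end{proof}

Both lemmas use the fact that separated clusters of parameters can be examined one at a time. The following statement is proved in Appendix~\ref{app:struct}.

\begin{lemma}\label{lem:local}
Fix a finite set $\Xi\subset\C\setminus\{0\}$ and $\alpha>0$. Let $f,g$ be normalized of degree $O(R)$, with all parameters within $R^{-\alpha}$ of $\Xi\cup\{0\}$. Let $J=\prod_iq_i$ be a product of any number of factors with $\sum_i\|q_i-1\|\le R^{-\alpha}$, and suppose $Jf\approx g$. Let $\xi\in\Xi$, and let $h$ be a polynomial of degree $O(d)$ and norm $R^{O(d)}$. Then the sum of $h$ over the parameters of $f$ near $\xi$ differs negligibly from its sum over the parameters of $g$ near $\xi$, uniformly in $h$.
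\end{lemma}

\subsection{Proof of Lemma~\ref{lem:polytope}.}

\noindent{\bf Construction.}
Write $\ell_s(r)=\sum_{j=0}^b\ell_{s,j}[z^j]r$ and put $a=K-\Delta>4\Delta$. Define
\[
g_s=1+z^{b+2}+\lambda^2z\sum_{j=0}^b\ell_{s,j}(\lambda z)^{b-j},\qquad
g=\theta\sum_{s=1}^Sz^{(s-1)(2b+3)}g_s,\qquad G=1+z^ag .
\]
Let $g_0$ and $G_0$ be the polynomials obtained from $g$ and $G$ by setting $\lambda=0$. They depend only on $k$ and $\theta$. We fix a positive integer $\theta$ for which $G_0$ has simple roots. This excludes only finitely many values, because a nonconstant polynomial has finitely many critical values. Both $G$ and $G_0$ have degree $K-b$, and $G=G_0+O(\lambda^2)$.

Let $\deg r\le b$. In $G(z)r(\lambda z)$, the polynomial $r(\lambda z)$ and the shifted copies of the polynomials $\theta g_s(z)r(\lambda z)$ occupy disjoint ranges of degrees. Moreover,
\begin{equation}\label{eq:window}
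[z^{b+1}]\,g_s(z)r(\lambda z)=\lambda^{b+2}\ell_s(r).
\end{equation}
If $\|r-r_*\|\le1/2$, the coefficients of $r$ lie between $1/2$ and $O(1)$. The $j$th coefficient of $g_s(z)r(\lambda z)$ is then $\lambda^j[z^j]r+O(\lambda^{j+1})>0$ for $j\le b$. It is $\lambda^{j-b-2}[z^{j-b-2}]r+O(\lambda^{j+1})>0$ for $b+2\le j\le2b+2$. This proves (i). We prove (ii) in two steps.

\medskip
\noindent{\bf Step 1: Exactly $n$ factors are near $G_0$, and the rest are near $1$.}
The hypothesis gives
\begin{equation}\label{eq:coarse}
\sum_i\log q_i\equiv n\log G_0+O(R\lambda)\pmod{z^{5a}}.
\end{equation}
Exponentiating, we see that $[z^j]\prod_iq_i$ is $O(R\lambda)$ for $1\le j<a$, and $O(R)$ for $a\le j\le K<2a$. Write $q_i=1+u_i+z^av_i$, where $u_i$ is supported on degrees $1,\dots,a-1$ and $\deg v_i\le\Delta$. By nonnegativity, $\sum_i[z^j]q_i\le[z^j]\prod_iq_i$ for $j\ge1$. Hence
\[
\sum_i\|u_i\|=O(R\lambda),\qquad\sum_i\|v_i\|=O(R).
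\]
Below degree $5a$, each monomial in the expansion of $\log q_i$ contains at most four coefficients of $v_i$. Deleting the $u_i$ therefore changes the left side of~\eqref{eq:coarse} by $O(R^5\lambda)=O(R^{-6})$. Since $a>4\Delta$, the terms $z^{ta}v_i^t$ for $t=1,2,3,4$ occupy disjoint ranges of degrees below $5a$. Thus
\begin{equation}\label{eq:four}
\sum_iv_i^t=ng_0^t+O(R^{-6})\qquad(t=1,2,3,4).
\end{equation}
It follows that $\sum_i\big(v_i(v_i-g_0)\big)^2=O(R^{-6})$.

For real polynomials of bounded degree, compactness gives $\int_0^1f^2=\Theta(\|f\|^2)$ and $\|f_1f_2\|=\Theta(\|f_1\|\|f_2\|)$. So every $v_i$ is within $O(R^{-3})$ of $g_0$ or of $0$. Let $n_1=O(R)$ be the number of the first kind, and list these first. Then $\sum_iv_i^2=n_1g_0^2+O(R^{-2})$, so $n_1=n$ by~\eqref{eq:four}. The case $t=1$ of~\eqref{eq:four} now gives $\sum_{i>n}v_i=O(R^{-2})$. Using nonnegativity again, we conclude that
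\begin{equation}\label{eq:step1}
q_i=G_0+O(R^{-3})\quad(i\le n),\qquad\sum_{i>n}\|q_i-1\|=O(R^{-2}).
\end{equation}

\noindent{\bf Step 2: Each of the first $n$ factors is negligibly far from a multiple of $G$.}
From now on $i\le n$. Let
\[
c_i=q_i\bmod z^{b+1},\qquad e_i=q_i-Gc_i,\qquad E=\max_i\|e_i\|=O(R^{-3}).
\]
The polynomial $Gc_i$ has no terms of degree $b+1,\dots,a-1$. Hence $e_i=e_i'+z^ae_i''$, where $e_i'$ is \emph{nonnegative} and supported on those degrees, and $\deg e_i''\le\Delta$.

Let $\Xi$ be the set of the $K-b$ parameters of $G_0$. By~\eqref{eq:step1}, $q_i$ has one parameter within $O(R^{-3})$ of each $\xi\in\Xi$, and $b$ parameters of size $O(R^{-3/b})$. Fix $\xi\in\Xi$. Let $x_i$ and $\hat x$ be the parameters of $q_i$ and of $G$ near $\xi$. Lemma~\ref{lem:local} shows that
\begin{equation}\label{eq:two}
\sum_i(x_i-\hat x)=\negl,\qquad\sum_i(x_i-\hat x)^2=\negl .
\end{equation}
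These numbers may be complex, so~\eqref{eq:two} does not by itself make them small.

Put $\zeta=-1/\xi$ and $\hat\zeta=-1/\hat x$, and write $q_i=(1+x_iz)\tilde q_i$. Then $\tilde q_i=G_0/(1+\xi z)+O(R^{-3})$. As $G(\hat\zeta)=0$,
\[
e_i(\hat\zeta)=q_i(\hat\zeta)=(x_i-\hat x)\,\hat\zeta\,\tilde q_i(\hat\zeta)=(x_i-\hat x)\big(\kappa+O(R^{-3})\big).
\]
Here $\kappa$ depends only on $\xi$, and is nonzero because $\zeta$ is a simple root of $G_0$. So $x_i-\hat x=O(E)$ and $e_i(\zeta)=\kappa(x_i-\hat x)+O(R^{-3}E)$. By~\eqref{eq:two}, at every root $\zeta$ of $G_0$,
\begin{equation}\label{eq:atroots}
\sum_ie_i(\zeta)=O(R^{-2}E)+\negl,\qquad\sum_ie_i(\zeta)^2=O(R^{-2}E^2)+\negl .
\end{equation}

The polynomial $z^{-b-1}\sum_ie_i$ has degree less than $K-b$. Interpolating at the $K-b$ roots of $G_0$ gives $\sum_ie_i=O(R^{-2}E)+\negl$. The $e_i'$ cannot cancel one another, so
\[
\sum_i\|e_i'\|=O(R^{-2}E)+\negl.
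\]
The second estimate in~\eqref{eq:atroots} now yields $\sum_ie_i''(\zeta)^2=O(R^{-2}E^2)+\negl$. The polynomial $\sum_i(e_i'')^2$ has degree at most $2\Delta<K-b$. Interpolating again and integrating over $[0,1]$, we get
\[
\sum_i\|e_i''\|^2=O(R^{-2}E^2)+\negl .
\]
Together, the last two displays give $E^2=O(R^{-2}E^2)+\negl$. Hence $E$ is negligible.

Applying~\eqref{eq:log} after a constant rescaling, we obtain $q_i\approx Gc_i$, uniformly in $i$. We cancel $G^n$ and substitute $z/\lambda$ for $z$ to get $J\prod_ir_i\approx F$. Finally, $Gc_i=G(z)r_i(\lambda z)$ is negligibly far from the nonnegative polynomial $q_i$. So~\eqref{eq:window} gives $\ell_s(r_i)\ge-\negl$. \qed

\subsection{Proof of Lemma~\ref{lem:decode}.}

Let $r$ be real, normalized, of degree at most $b$, and sufficiently close to $r_*$. Then $r$ has exactly one parameter $x_l(r)$ near each $l\in\{1,\dots,b\}$. This parameter is real, since nonreal parameters come in conjugate pairs. By the implicit function theorem,
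\begin{equation}\label{eq:linear}
x_l(r)=l+\Lambda_l(r)+O(\|r-r_*\|^2),\qquad\text{where }\Lambda_l(r)=-\frac{l^b\,r(-1/l)}{\prod_{j\ne l}(l-j)} .
\end{equation}
The map $\Lambda_l$ is linear and vanishes at $r_*$. A row $w$ will be stored as $x_l=l+\eta w_l$ for $l\le m$. The other parameters will store digits.

\medskip
\noindent{\bf Construction.}
Let $D=\lceil\sqrt R\,\rceil$. Let $\mathcal G$ be the multiplicative group of normalized power series modulo $z^{m+1}$ whose $j$th coefficient lies in $\eta^j\Z$ for every $j$. For $l\le m$ and an integer $w\in[0,R]$, we can write
\begin{equation}\label{eq:digits}
\frac{1+lz}{1+(l+\eta w)z}\equiv\prod_{j=1}^m\ \prod_{t=0}^{12m-1}\big(1+\delta_{j,t}D^t\eta^jz^j\big)\pmod{z^{m+1}}
\end{equation}
with integers $\delta_{j,t}$ such that $|\delta_{j,t}|<D$ and $\delta_{j,t}D^t\eta^j=O(\eta R)$. Indeed, the left side lies in $\mathcal G$ and equals $1+O(\eta R)$. Suppose the terms with first index below $j$ have been divided out. What remains is an element $1+u\eta^jz^j+\cdots$ of $\mathcal G$, still equal to $1+O(\eta R)$. The integer $u$ satisfies $|u|<\eta^{-m}\le D^{12m}$. We take the $\delta_{j,t}$ to be the base-$D$ digits of $|u|$, multiplied by the sign of $u$.

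Partition $\{m+1,\dots,b\}$ into sets $I_{l,j,t}$ of size $m$, one for each triple $(l,j,t)$. With the digits of~\eqref{eq:digits}, define
\[
U_{l,j,t}=\Big(\big(1+\delta_{j,t}D^t\eta^jz^j\big)\prod_{s\in I_{l,j,t}}(1+sz)\Big)\bmod z^{m+1},\qquad
B_{l,w}=\big(1+(l+\eta w)z\big)\prod_{j,t}U_{l,j,t}.
\]
The polynomial $U_{l,j,t}$ has one real parameter within $O(\eta R)$ of each $s\in I_{l,j,t}$. It depends on $w$ only through a single digit. So as $w$ varies, its parameter near $s$ ranges over a set $\Sigma_s$ of at most $2D$ values. By~\eqref{eq:digits}, for every $w\in\{0,\dots,R\}^m$ the polynomial $r_w=\prod_lB_{l,w_l}$ satisfies
\begin{equation}\label{eq:rw}
r_w\equiv r_*\pmod{z^{m+1}},\qquad r_w=r_*+O(\eta R),\qquad x_l(r_w)=l+\eta w_l\quad(l\le m).
\end{equation}

We set
\[
F=\prod_{l=1}^m\ \prod_{w\in\Lc_l}B_{l,w},
\]
which can be computed without knowing a solution. The forms express the following conditions on $r$:
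\begin{align}
[z^j](r-r_*)&=0&&(1\le j\le m),\label{eq:c1}\\
|[z^j](r-r_*)|&\le\eta R^2&&(1\le j\le b),\label{eq:c2}\\
\Gamma\,(\Lambda_1(r),\dots,\Lambda_m(r))^{\top}&\le\eta\,(\gamma+\tfrac12\mathbf 1).\label{eq:c3}
\end{align}
These are $S$ inequalities. We make them homogeneous using $r(0)=1$, and divide by $R^2$ to bring the weights into $[-1,1]$.

If the instance has a solution, then $F$ is the product of the $r_w$ over its rows. These satisfy all the conditions, by~\eqref{eq:linear} and~\eqref{eq:rw}. This proves (i).

\medskip
For (ii) we need the following version of Liouville's inequality.

\begin{claim}\label{cl:liouville}
Take an integer polynomial of degree $O(1)$ and norm $R^{O(1)}$ in $O(1)$ variables. Its value at numbers of the form $\sigma/\eta$, with $\sigma\in\bigcup_s\Sigma_s$, is either zero or at least $R^{-O(1)}$ in absolute value.
\end{claim}
\begin{proof}
Each $\sigma/\eta$ is a parameter of a normalized integer polynomial $U_{l,j,t}(z/\eta)$. So it is an algebraic integer of degree at most $m$ whose conjugates are $O(1/\eta)$. The value in question is therefore an algebraic integer of degree $O(1)$ whose conjugates are $R^{O(1)}$. If it is nonzero, the product of its conjugates has absolute value at least $1$.
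\end{proof}

\noindent{\bf Step 1: The clusters separate.}
By~\eqref{eq:c2}, $r_i=r_*+O(R^{-4})$. So for $j\le K$,
\[
p_j(J)=p_j(F)-\sum_ip_j(r_i)+\negl=O(R^{-3}).
\]
Newton's identities give $[z^j]J=O(R^{-3})$ for $1\le j\le K$. By nonnegativity, the factors $q$ of $J$ satisfy $\sum_q\|q-1\|=O(R^{-3})$. Hence Lemma~\ref{lem:local} applies to $J\prod_ir_i\approx F$ with $\Xi=\{1,\dots,b\}$.

\medskip
\noindent{\bf Step 2: The digit parameters take legal values.}
Fix $s>m$ and apply Lemma~\ref{lem:local} at $s$ to $h(x)=\prod_{\sigma\in\Sigma_s}(x-\sigma)^2$. This polynomial has degree at most $4D=O(d)$ and vanishes at the parameters of $F$ near $s$. The $x_s(r_i)$ are real, so each $h(x_s(r_i))$ is negligible. By Claim~\ref{cl:liouville}, distinct elements of $\Sigma_s$ are at least $R^{-O(1)}$ apart. So the terms of the product other than the smallest contribute at least $R^{-O(D)}$. It follows that
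\[
x_s(r_i)=\sigma_{i,s}+\negl\qquad\text{for some }\sigma_{i,s}\in\Sigma_s .
\]

\noindent{\bf Step 3: Small errors are negligible.}
Fix $l\le m$ and put $y_i=(x_l(r_i)-l)/\eta$. We show that there is a constant $C_1\ge1$ such that for every $i$ and every integer $w\in[0,R]$,
\begin{equation}\label{eq:snap}
|y_i-w|\le R^{-C_1}\quad\Longrightarrow\quad y_i-w=\negl .
\end{equation}
Let
\[
W=\prod_{j\le m}(1+x_j(r_i)z),\qquad W^*=\Big(r_*\Big/\prod_{s>m}(1+\sigma_{i,s}z)\Big)\bmod z^{m+1}.
\]
By~\eqref{eq:c1} and Step 2, $\|W-W^*\|$ is negligible. Put $x=l+\eta w$ and $X=(x/\eta)^mW^*(-1/x)$. The number $x/\eta$ is an integer, and the coefficients of $W^*(z/\eta)$ are integer polynomials in the $\sigma_{i,s}/\eta$. So Claim~\ref{cl:liouville} applies to $X$. On the other hand,
\[
|X|=\eta^{-m}\prod_{j\le m}|x-x_j(r_i)|+\negl=\Theta(\eta^{1-m})\,|y_i-w|+\negl .
\]
For large $C_1$, the hypothesis of~\eqref{eq:snap} forces $X=0$. The same formula then gives the conclusion.

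\medskip
\noindent{\bf Step 4: The lists are recovered.}
We use the following polynomial. Polynomials of this kind are known~\cite{BEK99,BCWZ99}; a construction is included in Appendix~\ref{app:struct}.

\begin{lemma}\label{lem:cheb}
For every constant $c$ there is a real polynomial $\psi$ of degree $O(d)$ and norm $2^{O(d)}$ such that $|\psi(u)|\le1$ for $u=1,\dots,R$, and $\psi(y)\ge R^c$ for all real $y\le1/2$.
\end{lemma}

Take $c=C_1+2$. By Lemma~\ref{lem:local} at $l$ and a change of variable,
\begin{equation}\label{eq:moments}
\sum_ih(y_i)=\sum_{u\in\Lc_l}h(u)+\negl
\end{equation}
for all $h$ of degree $O(d)$ and norm $R^{O(d)}$. Say that $y_i$ is \emph{matched to} $w$ if $|y_i-w|\le R^{-C_1}$. We show by induction on $w=0,\dots,R$ that the number $\mu'$ of the $y_i$ matched to $w$ equals the multiplicity $\mu$ of $w$ in $\Lc_l$.

Delete from~\eqref{eq:moments} the elements of $\Lc_l$ below $w$ and the $y_i$ matched to them. By~\eqref{eq:snap} and the inductive hypothesis, the identity still holds. Its error is bounded independently of $w$, because the error in~\eqref{eq:snap} does not depend on the induction.

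First take $h(y)=(y-w)^2\psi(y-w)^2$. The right side is at most $2R^3$, and the terms on the left are nonnegative. So every remaining $y_i\le w+1/2$ satisfies $(y_i-w)^2\le2R^{3-2c}$, and is matched to $w$. The remaining $y_i>w+1/2$ satisfy $\sum\psi(y_i-w)^2\le8R^3$.

Next take $h(y)=\psi(y-w)^2$. Using~\eqref{eq:snap} for the $y_i$ matched to $w$, we obtain $|\mu'-\mu|\,\psi(0)^2\le9R^3$. Since $\psi(0)^2\ge R^4$, we have $\mu'=\mu$. This completes the induction.

As $\Lc_l$ has $n$ elements, every $y_i$ is matched. Doing this for each $l\le m$ gives a table with the correct columns. Its $i$th row $w$ is determined by $r_i$ through $x_l(r_i)=l+\eta w_l+\negl$. By~\eqref{eq:linear}, $\Lambda_l(r_i)=\eta w_l+O(\eta^2R^4)$. Condition~\eqref{eq:c3} then gives $\Gamma w\le\gamma+(\frac12+O(1/R))\mathbf 1$. Since $\Gamma w$ and $\gamma$ are integral, $\Gamma w\le\gamma$. \qed

\section{Hardness of Proper Learning}\label{sec:lower}

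It remains to express satisfiability by a table of nearly linear size. We do so in Appendix~\ref{app:table} by routing the formula through a permutation network, a device familiar from short PCPs~\cite{PS94}.

\begin{lemma}\label{lem:table}
A 3-CNF formula with $N$ clauses can be transformed in polynomial time into a Table Assembly instance of size $R=\Theta(N\log N)$ that has a solution if and only if the formula is satisfiable.
\end{lemma}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:hard}}]
Given a formula, compute $\p$ by Lemma~\ref{lem:table} and Theorem~\ref{thm:struct}. If $\p$ has a negative coefficient, reject. Otherwise put $\eps=R^{-Cd}/4$, so that
\[
\log(1/\eps)=\Theta(\sqrt R\log^{3/2}R)=\Theta(\sqrt N\log^2N).
\]
Run the learner for its allotted time on samples from $\p$. Since $\p$ is explicit, the whole sample can be generated with statistical error $1/100$ at polynomial cost.

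If the learner outputs a $k$-SIIRV $\q$, estimate $\|\p-\q\|=2\sum_{j\le nK}\max(\p(j)-\q(j),0)$ to within $\eps$. Repeated squaring modulo $z^{nK+1}$, with polynomially many bits of precision, does this in time polynomial in $N$ and the length of the output. Accept if and only if there is such an output and the estimate is at most $3\eps$.

If the formula is satisfiable, then $\p\in\Sc_{n,k}$ and we accept with probability at least $2/3$. If we accept, then $\|\p-\q\|\le R^{-Cd}$, so the formula is satisfiable. This proves the reduction and (i). For (ii), note that $\log^{2-c}(1/\eps)=\widetilde O(N^{1-c/2})$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:distinct}(ii)}]
Let $R$ be the largest integer with $R^{-Cd}\ge2\eps$, so that $R=\Theta(L^2/\log^3L)$. Apply Theorem~\ref{thm:struct} with $n=R$, all lists equal to $\{1,\dots,R\}$, $\Gamma=0$ and $\gamma=0$. This instance has a solution, and every solution has $n$ distinct rows.
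\end{proof}

\section{Proper Learning Algorithm}\label{sec:alg}

In this section $k\ge2$ is any constant, and we may assume that $\eps$ is sufficiently small. For a summand $X$ with an independent copy $X'$, let $w_j(X)=\Pr[|X-X'|=j]$ and
\[
v_X(\theta)=1-|\E e^{i\theta X}|^2=\sum_{j=1}^Kw_j(X)(1-\cos j\theta).
\]
For a SIIRV $\p$, let $W_j$ and $V$ be the sums of $w_j(X)$ and $v_X$ over its summands. Its variance is $\sigma^2=\frac12\sum_jj^2W_j$, so $\max_jW_j=\Theta(\sigma^2)$. Put $s=1+\sigma$. The Fourier transform $\widehat\p(\theta)=\sum_j\p(j)e^{ij\theta}$ satisfies
\begin{equation}\label{eq:decay}
|\widehat\p(\theta)|\le e^{-V(\theta)/2},\qquad\int_{-\pi}^{\pi}e^{-V/2}=O(1/s),\qquad\text{and hence }\max_j\p(j)=O(1/s).
\end{equation}
By the Cauchy--Schwarz inequality, for every set $I$ of integers and every distribution $\q$,
\begin{equation}\label{eq:l2}
\dtv(\p,\q)\le1-\p(I)+\sqrt{|I|}\,\|\p-\q\|_2 .
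\end{equation}

\begin{lemma}\label{lem:sketch}
Let $\delta>0$ be sufficiently small and $\ell=\ln(1/\delta)$. Let $T\ge\ell^{3/2}$ be an integer, $n>kT$, and $t=\lceil50\ell/\ln T\rceil+1$. In time $(n/\delta)^{O(t)}$ one can construct a list $\mathcal B\subseteq\Sc_{n-kT,k}$ such that every $\p\in\Sc_{n,k}$ is $O(\delta)$-close to $\A\B$ for some $\A\in\Sc_{kT,k}$ and $\B\in\mathcal B$. The same approximation holds with some $\B\in\Sc_{n-kT,k}$ that has $O(t\log(n/\delta))$ distinct summands.
\end{lemma}

\begin{proof}
At a cost of $\delta$ in distance, we may restrict all summand probabilities to multiples of $1/\lceil kn/\delta\rceil$. For a summand $X$, let $\mu_X$ be its smallest most likely value and $y_X(\theta)=\E e^{i\theta(X-\mu_X)}-1$. We have $w_j(X)\ge\frac2k\Pr[|X-\mu_X|=j]$, so Jensen's inequality gives $|y_X|^2\le kv_X$.

The sum $\sum_{j=1}^t(-1)^{j-1}y_X^j/j$ is a Laurent polynomial in $e^{i\theta}$ with at most $2kt$ coefficients, each of size at most $2^{t+1}=\delta^{-O(1)}$. Round them to multiples of $\delta^4/(2ktn)$. The \emph{signature} of a multiset of summands consists of its size and the totals of the $\mu_X$, of the $w_j(X)$, and of the rounded coefficients. Multisets of size at most $n$ have $(n/\delta)^{O(t)}$ signatures. By adding one summand at a time, we find a multiset of size $n-kT$ for every attainable combination of a signature and maxima $(\max_Xw_j(X))_{j\le K}$. These multisets form $\mathcal B$.

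Write $\p=\A\B_0$, where $\A$ has $kT$ summands and includes all those with $w_j(X)>W_j/T$ for some $j$. Let $\B$ have the same signature as $\B_0$ and no larger maxima, and let $\q=\A\B$. Then $\p$ and $\q$ have the same function $V$, and every summand of $\B_0$ or $\B$ has $v_X\le V/T$.

Where $V(\theta)>10\ell$, both Fourier transforms are at most $\delta^5$ in absolute value. Elsewhere these summands satisfy $|y_X|^2\le10k\ell/T\le T^{-1/4}$. So truncating the series for $\log(1+y_X)$ causes, in either $\B_0$ or $\B$, a total error of at most
\[
2T^{-(t-1)/8}\sum_X|y_X|^2\le20k\ell\,\delta^6\le\delta^4 .
\]
As the signatures agree, $|\widehat\p-\widehat\q|=O(\delta^4)$ everywhere. Parseval's identity and~\eqref{eq:decay} give $\|\p-\q\|_2^2=O(\delta^4/s)$. By Chebyshev's inequality, an interval of length $O(s/\sqrt\delta)$ has mass at least $1-\delta$ under $\p$. So~\eqref{eq:l2} gives $\dtv(\p,\q)=O(\delta)$.

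For the last assertion we use the exchange argument of~\cite{ES06}. Among the multisets that have the signature of $\B_0$ and use only summands occurring in $\B_0$, choose one with the least number $u$ of distinct summands. Suppose $2^u$ exceeds the number of signatures. Then two disjoint nonempty sets of these summands have the same signature. Trading copies of one set for the other eventually eliminates a summand, a contradiction.
\end{proof}

Let $\delta=\eps^3$. Apply the lemma with $T=\lceil1/\delta\rceil$, for which $t=O(1)$. Then apply it to the resulting $\A$ with $T=\lceil\ell^{3/2}\rceil$, for which $t=O(L/\log L)$. An application is skipped if the order is already at most $kT$. We obtain an integer $n_0=O(L^{3/2})$ and a list $\mathcal B^*\subseteq\Sc_{n-n_0,k}$, constructed in time $\poly(n)2^{O(L^2/\log L)}$, such that
\begin{equation}\label{eq:list}
\text{every }\p\in\Sc_{n,k}\text{ is }O(\eps^3)\text{-close to }\A\B\text{ for some }\A\in\Sc_{n_0,k}\text{ and }\B\in\mathcal B^* .
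\end{equation}
Using the last assertion of the lemma in both applications proves Theorem~\ref{thm:distinct}(i).

To find $\A$ we use the following result.

\begin{theorem}[\cite{Ren92a,Ren92b}]\label{thm:renegar}
Consider $u$ polynomial inequalities of degree at most $e$ in $v$ real variables, with rational coefficients of bit length at most $\beta$ and solution set contained in $[0,1]^v$. One can decide feasibility, and if feasible find a point within $\rho$ of a solution, in time $\poly(\beta,(ue)^v,\log(1/\rho))$.
\end{theorem}

\begin{center}
\fbox{\parbox{0.94\textwidth}{
{\bf Algorithm} {\tt Proper-Learn-SIIRV}\\
Input: $n$, $\eps$, and samples from $\p\in\Sc_{n,k}$. Below, $C_0$ is a sufficiently large constant.
\begin{enumerate}
\item Let $\tilde s^2$ be $1$ plus the average of $(Y-Y')^2/2$ over $C_0$ pairs of samples $Y,Y'$.
\item Let $\Omega$ be the set of $\theta\in[-\pi,\pi]$ such that $j\theta$ is within $C_0\sqrt L/\tilde s$ of $2\pi\Z$ for some $1\le j\le K$.
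\item Draw $\lceil L^2/\eps^2\rceil$ samples. Set their empirical Fourier transform to zero outside $\Omega$. Let $\h$ be the inverse transform, restricted to $\{0,\dots,nK\}$.
\item Put $\tau^2=\eps^2/(\tilde sL^{5/4})$. For each $\B\in\mathcal B^*$, use Theorem~\ref{thm:renegar} to search for the summand probabilities of an $\A\in\Sc_{n_0,k}$ with $\|\A\B-\h\|_2^2\le\tau^2$. Output the first $\A\B$ found.
\end{enumerate}
}}
\end{center}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:alg}}]
Numbers are computed to accuracy $(\eps/n)^{O(1)}$, and the approximate solution in Step 4 is rounded to valid probability vectors. This adds $o(\tau)$ to the $\ell_2$ errors below.

The fourth central moment of $\p$ is $O(s^4)$. By Chebyshev's inequality, $\tilde s$ is within a factor $2$ of $s$ with probability at least $0.99$. In that case $\Omega$ has measure $O(\sqrt L/s)$. If $\Omega\ne[-\pi,\pi]$, then $s$ is large, $\max_jW_j=\Theta(s^2)$, and $V\ge8L$ outside $\Omega$. Each empirical Fourier coefficient has variance at most $\eps^2/L^2$. Parseval's identity and~\eqref{eq:decay} give
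\[
\E\|\h-\p\|_2^2=O\Big(\frac{\eps^2}{sL^{3/2}}\Big)+O\Big(\frac{\eps^4}{s}\Big).
\]
So with probability at least $0.98$ we also have $\|\h-\p\|_2=o(\tau)$.

Let $\q^*=\A\B$ be given by~\eqref{eq:list}, and let $s^*$ be $1$ plus its standard deviation. Some interval of length $O(s^*)$ has mass at least $3/4$ under $\q^*$, and hence at least $1/2$ under $\p$. By~\eqref{eq:decay}, $s=O(s^*)$, so both distributions have all probabilities $O(1/s)$. Therefore $\|\p-\q^*\|_2^2=O(\eps^3/s)=o(\tau^2)$, and one of the systems in Step 4 is feasible.

The output $\q$ satisfies $\|\p-\q\|_2\le2\tau$. By Bernstein's inequality, an interval of length $O(sL)$ has mass at least $1-\eps/2$ under $\p$. Then~\eqref{eq:l2} gives $\dtv(\p,\q)\le\eps/2+O(\eps L^{-1/8})\le\eps$.

Each system has $O(L^{3/2})$ variables and inequalities, and degree $O(L^{3/2})$. It is solved in time $\poly(n)2^{O(L^{3/2}\log L)}$. The total time is therefore $\poly(n)2^{O(L^2/\log L)}$.
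\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}

For all large constant $k$, and under (H), the best running time of the form $\poly(n)2^{\log^{c}(1/\eps)}$ for properly learning $k$-SIIRVs has $c=2$. The almost polynomial running time known for PBDs therefore does not extend to general sums of bounded integer variables.

The main remaining question is where the hardness begins. Our argument says nothing about small $k$, such as $3$ or $4$. It also allows the hypothesis more summands but not a larger support, and we do not know whether $k$-SIIRVs can be learned by $2k$-SIIRVs in polynomial time. Finally, the method does not apply to Poisson multinomial distributions of fixed dimension. Their generating polynomials factor uniquely into linear forms, so there is no grouping to hide.

\appendix
\section*{Appendix}

\section{Omitted Proofs from Section~\ref{sec:struct}}\label{app:struct}

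\subsection{Proof of Lemma~\ref{lem:local}.}
Let $\rho=R^{-\alpha/(2K)}$. For $|z|\le1/\rho$ we have $\sum_i|q_i(z)-1|\le R^{-\alpha/2}\le1/2$, so $|\log J(z)|\le1$. Cauchy's estimate gives $|p_j(J)|\le j\rho^j$. A second application shows that every polynomial $H=\sum_{j\ge1}H_jx^j$ satisfies
\begin{equation}\label{eq:junk}
\Big|\sum_jH_jp_j(J)\Big|\le2\max_{|x|\le2\rho}|H(x)| .
\end{equation}

Let $e$ be a fixed polynomial that equals $1$ at $\xi$ and $0$ on the rest of $\Xi\cup\{0\}$. We amplify it with the standard majority polynomial
\[
A_t(y)=\sum_{j=t}^{2t-1}\binom{2t-1}{j}y^j(1-y)^{2t-1-j}.
\]
It satisfies $A_t(y)+A_t(1-y)=1$, and $|A_t(y)|\le(8|y|)^t$ for complex $|y|\le1$.

Suppose $\deg h\le cd$ and $\|h\|\le R^{cd}$. Fix a positive integer $c'$, and put $t=c'd$ and $H(x)=h(x)A_t(e(x))$. Then $H(0)=0$, and $H$ has degree $O(d)$ and norm $R^{O(d)}$. Hence $\sum_jH_j\big(p_j(J)+p_j(f)-p_j(g)\big)$ is negligible.

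Within $2\rho$ of $\xi$ we have $|H-h|\le R^{2cd}O(\rho)^t$. The same bound holds for $|H|$ within $2\rho$ of the other points of $\Xi\cup\{0\}$. Together with~\eqref{eq:junk}, this shows that the two sums in the lemma differ by at most
\[
\negl+O(R)\,R^{2cd}\,O(\rho)^{c'd}.
\]
As $c'$ is arbitrary, the difference is negligible. \qed

\subsection{Proof of Lemma~\ref{lem:cheb}.}
We use a product of shifted Chebyshev polynomials $T_s$, as in~\cite{She18}. Let $t=\lceil\ln R\rceil$, $s_j=\lceil2\sqrt{R/j}\,\rceil$ and $s=\lceil2c+2\rceil d$. Define
\[
\psi(y)=T_s\Big(1+\frac{t-y}R\Big)\prod_{j=1}^tT_{s_j}\Big(\cos\frac{\pi}{2s_j}+\frac{j-y}R\Big).
\]
Its degree is $s+O(\sqrt{Rt})=O(d)$, and its norm is $2^{O(d)}$. The $j$th term of the product vanishes at $y=j$. For $t<y\le R$ all arguments lie in $[-1,1]$. So $|\psi|\le1$ on $\{1,\dots,R\}$.

Let $y\le1/2$. Since $\cos(\pi/(2s_j))\ge1-j/(2R)$, every term of the product has argument at least $1$, and so is at least $1$. Therefore
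\[
\psi(y)\ge T_s\Big(1+\frac t{2R}\Big)\ge\frac12\big(1+\sqrt{t/R}\,\big)^s\ge\frac12e^{(c+1)d\sqrt{t/R}}\ge R^c.\qquad\qed
\]

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:table}

\subsection{Proof of Lemma~\ref{lem:table}.}
Replace the occurrences of each variable by new variables, joined by a cycle of implications. After negating some variables, each variable occurs twice positively and once negatively. There are $\Theta(N)$ variables and clauses. Let $H=2^h=\Theta(N)$ be at least three times the number of each.

\medskip
\noindent{\bf Routing.}
The Bene\v{s} network has $2h+1$ levels of $H$ nodes. Node $i$ of one level is joined to nodes $i$ and $i\oplus2^s$ of the next, where $s<h$ depends only on the level. Any matching between the first and last levels can be realized by vertex-disjoint paths going through the levels in order, and these can be found in polynomial time~\cite[Section 3.2]{Lei92}.

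Number the levels $1,\dots,2h+1$. Place variable $j$ at position $3j$ of a new level $0$, and clause $j$ at position $3j$ of a new level $2h+2$, counting from $j=0$. Attach their occurrences to positions $3j,3j+1,3j+2$ of the adjacent level. Route a path from each variable to each of its occurrences in a clause, and consider the union of these paths.

Every path has at least three edges. So we can color the edges properly with colors $1,2,3$ in such a way that, at each variable, the negative occurrence has color $3$. Call an orientation \emph{good} if every vertex has an incoming edge, and at every variable either edge $3$ is incoming or both edges $1$ and $2$ are.

A satisfying assignment gives a good orientation: direct the paths of true literals toward the clauses, and the other paths toward the variables. Conversely, given a good orientation, set a variable to true exactly when its edge $3$ is incoming. A path whose last edge enters a clause is directed toward that clause throughout, since each of its inner vertices needs an incoming edge. Its literal is therefore true. So a good orientation exists if and only if the formula is satisfiable.

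\medskip
\noindent{\bf The table.}
Identify the vertex at position $i$ of level $t$ with the integer $v=tH+i$, and write $t(v)=t$. If the edge of color $c$ at $v$ leads to a vertex $v'$ on the previous level, let $o_c(v)=v-v'$. In all other cases let $o_c(v)=0$. Then $0\le o_c(v)<2H$. Two distinct vertices have the same value of $v-o_c(v)$ exactly when an edge of color $c$ joins them. We call this value the \emph{label} of the edge.

On each level, each $o_c$ takes at most four values. So we can choose $\kappa(v)\in\{0,\dots,63\}$ such that $t(v)$ and $\kappa(v)$ determine $o_1(v),o_2(v),o_3(v)$.

The table has one row per vertex. Its $16$ columns are $v,t,\kappa,\alpha$, and $o_c,\beta_c,x_c,\tau_c$ for $c=1,2,3$. The constraints are
\begin{gather*}
\alpha=64v+\kappa,\qquad\beta_c=2H(64t+\kappa)+o_c,\qquad\tau_c=2(v-o_c)+x_c,\qquad Ht\le v\le Ht+H-1,\\
x_1+x_2+x_3\ge1,\qquad x_1+x_3+t\ge1,\qquad x_2+x_3+t\ge1 .
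\end{gather*}
Counting an equation twice, these are $19$ inequalities. The lists are as follows.
\begin{itemize}
\item The lists for $v,t,\kappa,\alpha,o_c,\beta_c$ consist of the values of these quantities at the vertices.
\item The list for $x_c$ has a $1$ for each edge of color $c$, and is filled up with zeros.
\item The list for $\tau_c$ contains $2u$ and $2u+1$ for each label $u$ of an edge of color $c$. It also contains $2v$ for each vertex $v$ with no edge of color $c$.
\end{itemize}
This is an instance of size $R=128(2h+3)H=\Theta(N\log N)$.

A good orientation gives a solution, in which $x_c$ indicates an incoming edge of color $c$. Conversely, consider a solution, and the row in which a given vertex $v$ appears. The bounds on $v$ force $t=t(v)$. Since $\alpha$ belongs to its list and $0\le\kappa<64$, we have $\kappa=\kappa(v)$. Since $\beta_c$ belongs to its list and $0\le o_c<2H$, we have $o_c=o_c(v)$.

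The list for $\tau_c$ now shows that exactly one endpoint of each edge of color $c$ has $x_c=1$, and that $x_c=0$ at vertices with no such edge. Direct each edge toward its endpoint with $x_c=1$. The last three inequalities say that this orientation is good. \qed

\end{document}
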